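\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{\textsc{Definition}}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\Pref}{\mathsf{P}_{\ast}}

\title{On Collision Invariants and Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of \textsc{Saint-Raymond and Wilkinson} \cite{SRW} which characterises the measurable collision invariants of planar strictly-convex particles. It uses no Lie theory and no particle dynamics, and it requires neither symmetry nor analyticity of the particles.
\end{abstract}

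\maketitle

\section{Introduction}

The equilibria and the local conservation laws of a dilute gas are determined by its collision invariants, the one-particle quantities whose sum over a colliding pair survives every collision. For spheres, these have been known since \textsc{Boltzmann} \cite{Bol}. Non-spherical particles also spin, and their collisions mix linear and angular velocities in a way that depends on their shape. One must then show that no shape gives rise to an unexpected invariant.

This was done for a class of planar particles by \textsc{Saint-Raymond and Wilkinson} \cite{SRW}, who studied the group generated by the collisions of a pair of particles. Here we obtain their theorem by looking at the increments of an invariant on just one of the two particles.

\subsection{Collision Invariants and Earlier Work}
In the Boltzmann equation for hard spheres in $\R^{D}$, $D\geq 2$, a collision with unit normal $n$ changes the velocities $v,\ov{v}$ into
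\begin{equation}\label{spheres}
v'=v+tn,\qquad \ov{v}'=\ov{v}-tn,\qquad\text{where } t=(\ov{v}-v)\cdot n.
\end{equation}
A collision invariant is a function $\phi:\R^{D}\to\R$ for which
\begin{equation}\label{sphereinv}
\phi(v')+\phi(\ov{v}')=\phi(v)+\phi(\ov{v})
\end{equation}
in all such collisions. The solutions are $\phi(v)=a+b\cdot v+c|v|^{2}$, as was proved under various hypotheses by \textsc{Boltzmann} \cite{Bol}, \textsc{Gronwall} \cite{Gro}, and \textsc{Arkeryd and Cercignani} \cite{AC}, among others.

The analogue in \cite[Theorem 4.1]{SRW} concerns measurable invariants of strictly-convex particles with analytic boundary and two orthogonal axes of symmetry.\footnote{Numbered references to \cite{SRW} are to its arXiv version.} Its proof aims to show that, for fixed orientations, the collisions act transitively on each level set of energy and momentum. It combines the existence theory of \textsc{Ballard} \cite{Bal} for rigid body motion, explicit bases built from the axes of symmetry, and a theorem of \textsc{Viterbo} on groups generated by reflections. That theorem rests in turn on work of \textsc{Eaton and Perlman} \cite{EP} and on the Kuranishi--Yamabe--Goto theorem on subgroups of Lie groups. An argument of \textsc{Truesdell and Muncaster} \cite{TM} then solves the resulting functional equation.

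The closest later work known to us is that of \textsc{Wilkinson} \cite{Wil}, which uses the Lie algebras of scattering groups. It removes the symmetry hypothesis and treats further scattering laws, which we do not consider, but it assumes the invariant to be of class $C^{1}$.

\subsection{Informal Statement of the Main Result}
We write $v$, $\omega$ and $\vartheta$ for the velocity, angular speed and orientation of a particle, and $m$ and $J$ for its mass and moment of inertia.

\begin{thm}\label{informal}
Consider identical compact, strictly-convex planar particles with $C^{1}$ boundary which are not disks. For each of the two scattering laws of \cite{SRW}, every measurable collision invariant has the form
\[
\varphi(v,\omega,\vartheta)=a(\vartheta)+b\cdot v+c\left(m|v|^{2}+J\omega^{2}\right).
\]
\end{thm}

The precise version is \textsc{Theorem} \ref{main} below, and it contains \cite[Theorem 4.1]{SRW}. The idea of the proof is as follows. In suitable units, a collision moves the velocity $u\in\R^{3}$ of a particle along a vector $k$, and the other particle feels $u$ only through $u\cdot k$. The increment of an invariant along $k$ therefore depends only on $u\cdot k$. For a smooth invariant, this says that $k$ is an eigenvector of the Hessian. The vectors $k$ form a connected curve which spans $\R^{3}$, so the Hessian is a multiple of the identity. Finite differences let us run this argument without any smoothness.

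The technique of differencing is classical. The description of polynomials by vanishing differences is due to \textsc{Fr\'echet} \cite{Fre}, and eliminating unknown functions by successive differences is the standard route to the Darmois--Skitovich theorem (see \textsc{Kagan, Linnik and Rao} \cite{KLR}). From \cite{SRW} we take the model and the variables in which collisions are reflections. The condition `connected and spanning' also appears in \textsc{Viterbo}'s appendix to that article. We use none of its results.

\subsection{Structure of the Article}
Section \ref{secdisks} introduces the method on hard disks and proves the one proposition on functional equations that we need. Section \ref{secscat} recalls the scattering laws and writes them in terms of the support function of the particle. The main theorem is stated and proved in section \ref{secmain}.

\section{Collision Invariants for Hard Disks: The Method of Differences}\label{secdisks}

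\subsection{Increments along the Impulse}
For $f:\R^{D}\to\R$ and $x\in\R^{D}$, set $\Delta_{x}f(u):=f(u+x)-f(u)$. For $k\neq 0$, let $H_{k}$ denote the hyperplane through the origin orthogonal to $k$.

Suppose that $\phi$ satisfies \eqref{sphereinv}. Given $v$, $n$ and $t$, the choice $\ov{v}=(v\cdot n+t)n$ in \eqref{spheres} yields
\[
\Delta_{tn}\phi(v)=\phi\big((v\cdot n+t)n\big)-\phi\big((v\cdot n)n\big).
\]
The right-hand side depends on $v$ only through $v\cdot n$, so $\Delta_{w}\Delta_{tn}\phi=0$ for all $w\in H_{n}$. The classical characterisation of measurable invariants thus follows from the next proposition, with $K$ the unit sphere. For non-spherical particles, $K$ will be merely a curve.

\subsection{Reduction to Cauchy's Functional Equation}
We use the standard fact that a Lebesgue measurable function $g:\R^{D}\to\R$ with $g(x+y)=g(x)+g(y)$ for all $x,y$ is linear (\textsc{Kuczma} \cite[Chapter 9]{Kuc}).

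\begin{prop}\label{quad}
Let $D\geq 2$, and let $K\subset\R^{D}\setminus\{0\}$ be a connected set which spans $\R^{D}$. Suppose $f:\R^{D}\to\R$ is measurable and
\begin{equation}\label{mixed}
\Delta_{w}\Delta_{tk}f=0\qquad\text{for all } k\in K,\ t\in\R,\ w\in H_{k}.
\end{equation}
Then $f(u)=a+b\cdot u+c|u|^{2}$ for some $a,c\in\R$ and $b\in\R^{D}$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{third}
\Delta_{x}\Delta_{y}\Delta_{z}f=0
\end{equation}
for all $x,y,z$. Difference operators commute, and the periods of any function form an additive group. Hence, when two of $x,y,z$ are fixed, the values of the third for which \eqref{third} holds form an additive group.

Let $k\in K$. As $K$ is connected and is not contained in a line, some $l\in K$ is neither parallel nor orthogonal to $k$. Thus $H_{k}+H_{l}=\R^{D}$ and $H_{k}+\R l=\R^{D}$. We now free the three variables one at a time.
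\begin{itemize}
\item Let $x\in\R k$ and $y\in\R l$. By \eqref{mixed}, identity \eqref{third} holds for $z\in H_{k}$ and for $z\in H_{l}$, hence for all $z$.
\item Let $x\in\R k$ and let $z$ be arbitrary. Then \eqref{third} holds for $y\in\R l$ by the previous step, and for $y\in H_{k}$ by \eqref{mixed}, hence for all $y$.
\item Let $y,z$ be arbitrary. Then \eqref{third} holds for $x$ on each of the lines $\R k$ with $k\in K$, hence for all $x$.
\end{itemize}

Consequently $\Delta_{x}\Delta_{y}f$ is a constant function, with value
\[
B(x,y):=f(x+y)-f(x)-f(y)+f(0).
\]
The function $B$ is symmetric. It is additive in $x$, since $B(x+x',y)-B(x',y)=\Delta_{x}\Delta_{y}f(x')=B(x,y)$, and it is measurable in $x$. So $B(x,y)=x\cdot Ay$ for some matrix $A$.

By \eqref{mixed}, $w\cdot Ak=0$ for all $w\in H_{k}$, so each $k\in K$ is an eigenvector of $A$. Its eigenvalue $k\cdot Ak/|k|^{2}$ is continuous on $K$ and takes finitely many values, so it is a constant $2c$. Since $K$ spans, $A=2cI$. This means that the measurable function $f(u)-f(0)-c|u|^{2}$ is additive, and therefore linear.
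\end{proof}

\section{Scattering of Compact, Strictly-convex Particles}\label{secscat}

Let $\Pref\subset\R^{2}$ be a compact, strictly-convex body with $C^{1}$ boundary and centre of mass at the origin. Put $m:=\int_{\Pref}dy$, $J:=\int_{\Pref}|y|^{2}\,dy$ and
\[
M:=\mathrm{diag}(\sqrt{m},\sqrt{m},\sqrt{m},\sqrt{m},\sqrt{J},\sqrt{J}).
\]
We write $e(\alpha):=(\cos\alpha,\sin\alpha)$ and $y^{\perp}:=(-y_{2},y_{1})$, and $R(\vartheta)$ is the rotation through the angle $\vartheta\in\Sone=\R/2\pi\mathbb{Z}$.

\subsection{Collision Configurations and Scattering Matrices}
For $\beta=(\vartheta,\ov{\vartheta},\psi)\in\mathbb{T}^{3}$, let $d_{\beta}>0$ be the largest number for which the particles
\[
R(\vartheta)\Pref\qquad\text{and}\qquad R(\ov{\vartheta})\Pref+d_{\beta}e(\psi)
\]
meet. They then lie on opposite sides of a common tangent line and share a single point $p_{\beta}$. Let $n_{\beta}$ be the outward unit normal to the first particle at $p_{\beta}$, and set $q_{\beta}:=p_{\beta}-d_{\beta}e(\psi)$. Define two vectors of $\R^{6}$ by
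\begin{align*}
\eta_{\beta}&:=\big[\,n_{\beta},\ -n_{\beta},\ p_{\beta}^{\perp}\cdot n_{\beta},\ -q_{\beta}^{\perp}\cdot n_{\beta}\,\big],\\
\gamma_{\beta}&:=\big[\,\widetilde{N}_{\beta},\ -\widetilde{N}_{\beta},\ -\partial_{\vartheta}d_{\beta},\ -\partial_{\ov{\vartheta}}d_{\beta}\,\big],
\qquad \widetilde{N}_{\beta}:=e(\psi)-\frac{\partial_{\psi}d_{\beta}}{d_{\beta}}\,e(\psi)^{\perp}.
\end{align*}
The differentiability of $d_{\beta}$ is checked in lemma \ref{normals}. Let $\widehat{\gamma}_{\beta}$ and $\widehat{\eta}_{\beta}$ be the unit vectors along $M^{-1}\gamma_{\beta}$ and $M^{-1}\eta_{\beta}$. The two families of scattering matrices, acting on $V=[v,\ov{v},\omega,\ov{\omega}]\in\R^{6}$, are
\begin{equation}\label{families}
\big\{M^{-1}(I-2\widehat{\gamma}_{\beta}\otimes\widehat{\gamma}_{\beta})M\big\}_{\beta\in\mathbb{T}^{3}}
\quad\text{and}\quad
\big\{M^{-1}(I-2\widehat{\eta}_{\beta}\otimes\widehat{\eta}_{\beta})M\big\}_{\beta\in\mathbb{T}^{3}}.
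\end{equation}

\begin{rem}
These are the families of \cite[Definition 3.6 and section 3.5.4]{SRW}. There, the last two entries of $\gamma_{\beta}$ are written, up to the common normalisation, as $(r_{\beta}-d_{\beta}e(\psi))^{\perp}\cdot\widetilde{N}_{\beta}$ and $-r_{\beta}^{\perp}\cdot\widetilde{N}_{\beta}$, with $r_{\beta}=-(\partial_{\ov{\vartheta}}d_{\beta})e(\psi)^{\perp}$. They agree with ours because rotation invariance gives $(\partial_{\vartheta}+\partial_{\ov{\vartheta}}+\partial_{\psi})d_{\beta}=0$.
\end{rem}

\subsection{Parameterising Collisions by the Contact Normal}
We use the envelope rule (\textsc{Danskin} \cite{Dan}). Suppose $G(s,x)$ and $\nabla_{x}G(s,x)$ are continuous, $s$ ranges over a compact metric space, and $G(\cdot,x)$ has a unique maximiser $s(x)$ for each $x$. Then $\max_{s}G(s,x)$ is of class $C^{1}$, with gradient $(\nabla_{x}G)(s(x),x)$. Indeed, $s(x)$ is continuous by compactness, and the increment of the maximum from $x$ to $x'$ lies between those of $G(s(x),\cdot)$ and $G(s(x'),\cdot)$.

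Let $h(\alpha):=\max_{y\in\Pref}y\cdot e(\alpha)>0$ be the support function of $\Pref$. By strict convexity the maximiser $y(\alpha)$ is unique. So $h$ is of class $C^{1}$, and
\begin{equation}\label{hprime}
h'(\alpha)=y(\alpha)\cdot e(\alpha)^{\perp}=-y(\alpha)^{\perp}\cdot e(\alpha).
\end{equation}

\begin{lem}\label{normals}
For any $\vartheta,\ov{\vartheta},\alpha\in\Sone$ there is a configuration $\beta=(\vartheta,\ov{\vartheta},\psi)$ with $n_{\beta}=e(\alpha)$. For this $\beta$, the vectors $\gamma_{\beta}$ and $\eta_{\beta}$ are positive multiples of
\begin{equation}\label{commonform}
\big[\,e(\alpha),\ e(\alpha+\pi),\ \varepsilon h'(\alpha-\vartheta),\ \varepsilon h'(\alpha+\pi-\ov{\vartheta})\,\big],
\end{equation}
with $\varepsilon=1$ and $\varepsilon=-1$ respectively.
\end{lem}

\begin{proof}
Put $p:=R(\vartheta)y(\alpha-\vartheta)$ and $q:=R(\ov{\vartheta})y(\alpha+\pi-\ov{\vartheta})$. The particles $R(\vartheta)\Pref$ and $R(\ov{\vartheta})\Pref+p-q$ touch at $p$, and they lie on opposite sides of the line through $p$ with normal $e(\alpha)$. Since $(p-q)\cdot e(\alpha)>0$, any further translation along $p-q$ separates them. Taking $\psi$ to be the polar angle of $p-q$, we obtain $p_{\beta}=p$, $q_{\beta}=q$ and $n_{\beta}=e(\alpha)$. The claim for $\eta_{\beta}$ now follows from \eqref{hprime}.

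For every configuration $\beta$ and every $s\in\Sone$, we have
\[
d_{\beta}\cos(s-\psi)=(p_{\beta}-q_{\beta})\cdot e(s)\leq h(s-\vartheta)+h(s+\pi-\ov{\vartheta}).
\]
As the boundary is $C^{1}$, equality holds exactly when $e(s)=n_{\beta}$. Thus $1/d_{\beta}$ is the maximum over $s$ of $\cos(s-\psi)/(h(s-\vartheta)+h(s+\pi-\ov{\vartheta}))$, and the maximiser is unique. By the envelope rule, $d_{\beta}$ is of class $C^{1}$, and its derivatives are found by differentiating
\[
d_{\beta}=\frac{h(\alpha-\vartheta)+h(\alpha+\pi-\ov{\vartheta})}{\cos(\alpha-\psi)}
\]
with $\alpha$ held fixed. This gives $\widetilde{N}_{\beta}=e(\psi)+\tan(\alpha-\psi)e(\psi)^{\perp}=e(\alpha)/\cos(\alpha-\psi)$, and shows that $\cos(\alpha-\psi)\gamma_{\beta}$ is the vector \eqref{commonform} with $\varepsilon=1$.
\end{proof}

\section{Characterisation of Collision Invariants for Non-spherical Particles}\label{secmain}

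\begin{defn}
Let $\mathcal{S}=\{\sigma_{\beta}\}_{\beta\in\mathbb{T}^{3}}$ be one of the families \eqref{families}. A measurable function $\varphi:\R^{2}\times\R\times\Sone\to\R$ is an \emph{$\mathcal{S}$-collision invariant} if
\begin{equation}\label{inv}
\varphi(v',\omega',\vartheta)+\varphi(\ov{v}',\ov{\omega}',\ov{\vartheta})=\varphi(v,\omega,\vartheta)+\varphi(\ov{v},\ov{\omega},\ov{\vartheta})
\end{equation}
for all $\beta=(\vartheta,\ov{\vartheta},\psi)\in\mathbb{T}^{3}$ and all $V=[v,\ov{v},\omega,\ov{\omega}]\in\R^{6}$, where $[v',\ov{v}',\omega',\ov{\omega}']:=\sigma_{\beta}V$.
\end{defn}

\begin{thm}[Characterisation of Collision Invariants]\label{main}
Let $\Pref$ be a compact, strictly-convex body with $C^{1}$ boundary which is not a disk, and let $\mathcal{S}$ be either of the families \eqref{families}. Then every $\mathcal{S}$-collision invariant has the form
\[
\varphi(v,\omega,\vartheta)=a(\vartheta)+b\cdot v+c\left(m|v|^{2}+J\omega^{2}\right)
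\]
for some $b\in\R^{2}$, $c\in\R$ and measurable $a:\Sone\to\R$.
\end{thm}

\begin{rem}
The exclusion of disks is a standing assumption in \cite[section 4]{SRW}, and it is necessary. For a disk $h'=0$, so collisions leave $\omega$ unchanged and every measurable function of $(\omega,\vartheta)$ is an invariant.
\end{rem}

\subsection{The Functional Identity in Terms of Increments}
Put $u:=(\sqrt{m}\,v,\sqrt{J}\,\omega)\in\R^{3}$, define $\ov{u}$ likewise, and write $f_{\vartheta}(u):=\varphi(v,\omega,\vartheta)$. With $\varepsilon$ as in lemma \ref{normals}, define the \emph{impulse curves}
\[
k_{\vartheta}(\alpha):=\big(e(\alpha),\ \kappa h'(\alpha-\vartheta)\big)\in\R^{3}\setminus\{0\},\qquad \kappa:=\varepsilon\sqrt{m/J}.
\]
Given $\vartheta,\ov{\vartheta},\alpha$, let $k:=k_{\vartheta}(\alpha)$ and $\ov{k}:=k_{\ov{\vartheta}}(\alpha+\pi)$. By lemma \ref{normals}, the family $\mathcal{S}$ contains a collision with these orientations which acts on $(u,\ov{u})$ as the orthogonal reflection along $(k,\ov{k})$:
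\[
(u,\ov{u})\mapsto(u+tk,\ \ov{u}+t\ov{k}),\qquad t=-2\,\frac{u\cdot k+\ov{u}\cdot\ov{k}}{|k|^{2}+|\ov{k}|^{2}}.
\]
We may prescribe $u$ and $t$ freely and solve for $\ov{u}$. Identity \eqref{inv} then gives, for all $u\in\R^{3}$ and $t\in\R$,
\begin{equation}\label{increment}
\Delta_{tk}f_{\vartheta}(u)=-\Delta_{t\ov{k}}f_{\ov{\vartheta}}(\ov{u}),
\qquad\text{where }\ov{u}=-\frac{2u\cdot k+t(|k|^{2}+|\ov{k}|^{2})}{2|\ov{k}|^{2}}\,\ov{k}.
\end{equation}
The point of this formula is that its right-hand side depends on $u$ only through $u\cdot k$.

\subsection{The Impulse Curves}
The hypothesis that $\Pref$ is not a disk enters only through the following lemma.

\begin{lem}\label{curves}
Suppose that $\Pref$ is not a disk.
\begin{enumerate}
\item[(i)] For each $\vartheta$, the curve $k_{\vartheta}(\Sone)$ spans $\R^{3}$.
\item[(ii)] If $(b_{\vartheta})_{\vartheta\in\Sone}$ are vectors of $\R^{3}$ such that the function $\alpha\mapsto b_{\vartheta}\cdot k_{\vartheta}(\alpha)$ is the same for all $\vartheta$, then $b_{\vartheta}=(b,0)$ for a single $b\in\R^{2}$.
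\end{enumerate}
\end{lem}

\begin{proof}
Some Fourier coefficient $\widehat{h}(j)$ with $j\geq 2$ is non-zero. Otherwise $h(\alpha)=r+x_{0}\cdot e(\alpha)$ for constants $r$ and $x_{0}$, which is the support function of a disk. For $b\in\R^{2}$ and $\lambda\in\R$, the $j$th Fourier coefficient of $\alpha\mapsto(b,\lambda)\cdot k_{\vartheta}(\alpha)$ is
\[
\lambda\exp(-ij\vartheta)\,\zeta,\qquad\text{where }\zeta:=ij\kappa\,\widehat{h}(j)\neq 0.
\]
If $(b,\lambda)$ is orthogonal to the curve $k_{\vartheta}(\Sone)$, it follows that $\lambda=0$, and then that $b=0$. This proves (i).

For (ii), write $b_{\vartheta}=(b'_{\vartheta},\lambda_{\vartheta})$. The number $\lambda_{\vartheta}\exp(-ij\vartheta)$ does not depend on $\vartheta$. It is real at $\vartheta=0$ and purely imaginary at $\vartheta=\pi/(2j)$, so it is zero. Hence $\lambda_{\vartheta}=0$ for all $\vartheta$. Then $b'_{\vartheta}\cdot e(\alpha)$ does not depend on $\vartheta$, and so neither does $b'_{\vartheta}$.
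\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of \textsc{Theorem} \ref{main}]
By Fubini's theorem, there is an orientation $\vartheta_{0}$ for which $f_{\vartheta_{0}}$ is measurable. Identity \eqref{increment} with $\vartheta=\vartheta_{0}$ shows that $f_{\vartheta_{0}}$ satisfies \eqref{mixed} for $K=k_{\vartheta_{0}}(\Sone)$. This set is connected, and it spans $\R^{3}$ by lemma \ref{curves}(i). Proposition \ref{quad} therefore gives
\[
f_{\vartheta_{0}}(u)=a_{0}+b_{0}\cdot u+c|u|^{2}.
\]

Reflections preserve $|u|^{2}+|\ov{u}|^{2}$, so the functions $g_{\vartheta}(u):=f_{\vartheta}(u)-c|u|^{2}$ also satisfy \eqref{increment}. We take $\ov{\vartheta}=\vartheta_{0}$ there. Since $g_{\vartheta_{0}}$ is affine, we find that for all $\vartheta,\alpha,u$ and $t$,
\begin{equation}\label{affine}
g_{\vartheta}\big(u+tk_{\vartheta}(\alpha)\big)-g_{\vartheta}(u)=-t\,b_{0}\cdot k_{\vartheta_{0}}(\alpha+\pi).
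\end{equation}
By lemma \ref{curves}(i), three of the vectors $k_{\vartheta}(\alpha)$ form a basis of $\R^{3}$. Applying \eqref{affine} along each of them in turn shows that $g_{\vartheta}$ is affine, say $g_{\vartheta}(u)=a(\vartheta)+b_{\vartheta}\cdot u$. Now \eqref{affine} reads
\[
b_{\vartheta}\cdot k_{\vartheta}(\alpha)=-b_{0}\cdot k_{\vartheta_{0}}(\alpha+\pi),
\]
and the right-hand side does not involve $\vartheta$. By lemma \ref{curves}(ii), $b_{\vartheta}=(b/\sqrt{m},0)$ for a single $b\in\R^{2}$. In the original variables,
\[
\varphi(v,\omega,\vartheta)=a(\vartheta)+b\cdot v+c\left(m|v|^{2}+J\omega^{2}\right)
\]
at every point. Finally, $a$ is measurable by Fubini's theorem, because $\varphi$ is.
\end{proof}

\begin{rem}
Working with one particle also avoids a degeneracy of the two-particle problem. If $\Pref=-\Pref$ and $\vartheta=\ov{\vartheta}$, the last two entries of \eqref{commonform} coincide, so every collision with these orientations preserves $\omega-\ov{\omega}$. The spanning property stated in \cite[Proposition 4.5]{SRW}, and with it transitivity on the level sets of energy and momentum, thus fails for such pairs of orientations. Lemma \ref{curves}(i) has no exceptional orientations, and the conclusion of \cite[Theorem 4.1]{SRW} is unaffected.
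\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} L. Arkeryd and C. Cercignani, \emph{On a functional equation arising in the kinetic theory of gases}, Rend. Lincei Mat. Appl. (9) \textbf{1} (1990), 139--149.

\bibitem{Bal} P. Ballard, \emph{The dynamics of discrete mechanical systems with perfect unilateral constraints}, Arch. Ration. Mech. Anal. \textbf{154} (2000), 199--274.

\bibitem{Bol} L. Boltzmann, \emph{\"Uber das W\"armegleichgewicht von Gasen, auf welche \"aussere Kr\"afte wirken}, Sitzungsber. Akad. Wiss. Wien \textbf{72} (1875), 427--457.

\bibitem{Dan} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{EP} M. L. Eaton and M. Perlman, \emph{Generating $\mathrm{O}(n)$ with reflections}, Pacific J. Math. \textbf{73} (1977), 73--80.

\bibitem{Fre} M. Fr\'echet, \emph{Une d\'efinition fonctionnelle des polyn\^omes}, Nouv. Ann. Math. (4) \textbf{9} (1909), 145--162.

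\bibitem{Gro} T. H. Gronwall, \emph{A functional equation in the kinetic theory of gases}, Ann. of Math. (2) \textbf{17} (1915), 1--4.

\bibitem{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao, \emph{Characterization Problems in Mathematical Statistics}, Wiley, 1973.

\bibitem{Kuc} M. Kuczma, \emph{An Introduction to the Theory of Functional Equations and Inequalities}, 2nd ed., Birkh\"auser, 2009.

\bibitem{SRW} L. Saint-Raymond and M. Wilkinson, \emph{On collision invariants for linear scattering}, with an appendix by C. Viterbo, Comm. Pure Appl. Math. \textbf{71} (2018), 1494--1534; arXiv:1507.07601.

\bibitem{TM} C. Truesdell and R. G. Muncaster, \emph{Fundamentals of Maxwell's Kinetic Theory of a Simple Monatomic Gas}, Academic Press, 1980.

\bibitem{Wil} M. Wilkinson, \emph{A Lie algebra-theoretic approach to characterisation of collision invariants of the Boltzmann equation for general convex particles}, arXiv:2110.10558 (2021).

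\end{thebibliography}

\end{document}
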